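\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dc}{\operatorname{dc}}
\newcommand{\ball}{\mathbb{B}}

\begin{document}

\title[Degree of commutativity by counting in rectangles]{Degree of commutativity of infinite groups by counting in rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Antol\'in, Martino and Ventura: if the ratio of the sizes of consecutive balls in a finitely generated group tends to $1$, then commuting pairs have positive density exactly when the group is virtually abelian, and density above $5/8$ exactly when it is abelian. Each bound comes from counting pairs in the translates of a finite rectangle. Residual finiteness is not needed, and neither is any equidistribution result for subgroups.
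\end{abstract}

\maketitle

\section{Introduction}

Choose two elements of a finite group $G$ uniformly and independently. The probability that they commute,
$$
\dc(G)=\frac{|\{(u,v)\in G^{\,2} \ : \ uv=vu\}|}{|G|^2},
$$
is known as the \emph{degree of commutativity} of $G$. It cannot be close to $1$ without being equal to $1$.

\begin{thm}[Gustafson, \cite{G}]\label{thm:5/8}
Every non-abelian finite group $G$ satisfies $\dc(G)\leqslant 5/8$.
\end{thm}

Antol\'in, Martino and Ventura~\cite{AMV} carried this notion over to finitely generated groups by sampling from larger and larger balls.

\begin{df}
Let $X$ be a finite generating set of a group $G$, and let $\ball_X(n)$ be the set of elements of word length at most $n$. We put
$$
\dc_X(G)=\limsup_{n\to\infty}\frac{|\{(u,v)\in \ball_X(n)^2 \ : \ uv=vu\}|}{|\ball_X(n)|^2}.
$$
As in~\cite{AMV}, \emph{subexponential growth} (with respect to $X$) means that
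\begin{equation}\label{eq:growth}
\lim_{n\to\infty}\frac{|\ball_X(n+1)|}{|\ball_X(n)|}=1.
\end{equation}
\end{df}

The main theorem of~\cite{AMV} is the following statement, under the additional assumption that $G$ is residually finite. That assumption was removed by Tointon~\cite{T}. Our purpose is to give a simpler proof.

\begin{thm}\label{thm:main}
Let $G$ be a group with a finite generating set $X$ satisfying~\eqref{eq:growth}. Then,
\begin{enumerate}
\item[(i)] $\dc_X(G)>0$ if and only if $G$ is virtually abelian;
\item[(ii)] $\dc_X(G)>5/8$ if and only if $G$ is abelian.
\end{enumerate}
\end{thm}

Finite groups satisfy~\eqref{eq:growth}, so Theorem~\ref{thm:5/8} is a special case; we do not assume it. More generally, if $G$ has polynomial growth then, by the theorems of Gromov~\cite{Gro} and Pansu~\cite{P}, the ratio $|\ball_X(n)|/n^d$ has a finite positive limit for some integer $d\geqslant 0$. Hence~\eqref{eq:growth} holds for every $X$, and we recover the following consequence, also stated in~\cite{AMV}.

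\begin{cor}
Assertions \textup{(i)} and \textup{(ii)} hold for every finite generating set of a group of polynomial growth.
\end{cor}

The proof in~\cite{AMV} passes to finite quotients. It combines the equidistribution of cosets in balls~\cite{BV} with Theorem~\ref{thm:5/8} and with Gallagher's inequality~\cite{Ga}, applied along a chain of characteristic subgroups. The shortest earlier proof we know is Tointon's~\cite[Theorems~1.6, 1.9 and~1.12]{T}. He bounds the lengths of coset representatives in order to show that the density of a subgroup tends to the reciprocal of its index, \emph{uniformly over all subgroups}. Following P.~M.~Neumann~\cite{PN}, he deduces that many elements have a centralizer of bounded index. He then obtains~(i) from the finiteness of the number of subgroups of each index. His method also bounds the index of the abelian subgroup, which we do not attempt.

We avoid these steps by never estimating the centralizer of a random element. Instead we fix finite sets $S,T\subseteq G$ and count commuting pairs in the rectangles $xS\times yT$. One double count, Lemma~\ref{lem:count}, turns a bound valid in all these rectangles into a bound on density. This is the only place where growth is used and the only place where a limit is estimated. It remains to choose the rectangles: a $4\times 4$ square gives $5/8=10/16$, and a $k\times 1$ strip, whose elements differ by elements with infinite conjugacy classes, gives $1/k$. The only theorem we quote is Schreier's: a finite index subgroup of a finitely generated group is finitely generated.

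Several of the ideas involved have a history. Bounding the size of a set through the overlaps of its translates is the principle behind Poincar\'e recurrence. Jaber and Wagner~\cite{JW} use intersections of translates to study the probability that an equation holds in a group. Martino and Valiunas~\cite[Theorem~1.6]{MV} prove an analogue of~(i), without finite generation, for arbitrary invariant means on $G\times G$. We therefore claim no priority for the idea of translating the set of commuting pairs. Lemma~\ref{lem:fc} is a classical fact about finite conjugacy classes (see~\cite{BN}), and such classes were used for commuting probabilities in profinite and compact groups in~\cite{LP,HR}. Finally, the sum $4+2+2+2$ in Lemma~\ref{lem:ten} is a local form of Gustafson's sum $\frac14+\frac34\cdot\frac12$.

\begin{rem}
Subexponential growth more often refers to the condition $|\ball_X(n)|^{1/n}\to 1$, which is implied by~\eqref{eq:growth}. The results of~\cite{AMV} and~\cite{T} on $\dc_X(G)$ recalled above use~\eqref{eq:growth} for the generating set at hand, and so do we. We make no claim about $\dc_X(G)$ under the other condition alone.
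\end{rem}

Section~\ref{2} contains the counting lemma and its consequences for subgroups. In Section~\ref{3} we choose the square and the strip, and prove Theorem~\ref{thm:main}.

\section{Groups of subexponential growth}\label{2}

From now on, $G$ is a group with a finite generating set $X$ satisfying~\eqref{eq:growth}, and $C(g)$ is the centralizer of $g$ in $G$. The \emph{upper density} of a set $E\subseteq G\times G$ is
$$
\delta(E)=\limsup_{n\to\infty}\frac{|E\cap \ball_X(n)^2|}{|\ball_X(n)|^2}.
$$
It is monotone and satisfies $\delta(E\cup E')\leqslant\delta(E)+\delta(E')$. We write $R$ for the set of commuting pairs, so that $\dc_X(G)=\delta(R)$.

\begin{lemma}\label{lem:count}
Let $S,T\subseteq G$ be finite and non-empty, and let $E\subseteq G\times G$. If $|E\cap (xS\times yT)|\leqslant m$ for all $x,y\in G$, then
$$
\delta(E)\leqslant \frac{m}{|S|\,|T|}.
$$
\end{lemma}

\begin{proof}
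Take $r$ with $S^{-1}\cup T^{-1}\subseteq \ball_X(r)$. A pair $(u,v)\in \ball_X(n)^2$ belongs to $xS\times yT$ for exactly $|S|\,|T|$ values of $(x,y)$, namely the pairs $(us^{-1},vt^{-1})$ with $s\in S$ and $t\in T$. All of these lie in $\ball_X(n+r)^2$. Therefore
$$
|S|\,|T|\,|E\cap \ball_X(n)^2|\leqslant \sum_{x,y\in \ball_X(n+r)}|E\cap (xS\times yT)|\leqslant m\,|\ball_X(n+r)|^2.
$$
Now divide by $|\ball_X(n)|^2$ and note that $|\ball_X(n+r)|/|\ball_X(n)|\to 1$, by~\eqref{eq:growth}.
\end{proof}

For a subgroup $H\leqslant G$, we have $yt\in H$ if and only if $t\in y^{-1}H$. So, if the elements of $T$ lie in distinct left cosets of $H$, then each translate $yT$ has at most one element in $H$. It has exactly one if $T$ represents all the left cosets.

\begin{cor}\label{cor:subgroups}
Let $H\leqslant G$ be a subgroup.
\begin{enumerate}
\item[(a)] If $H$ has infinite index, then $\delta(G\times H)=0$.
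\item[(b)] If $H$ is abelian and has finite index $d$, then $\dc_X(G)\geqslant 1/d^2$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Given $k\geqslant 1$, let $T$ consist of $k$ elements from distinct left cosets of $H$. Lemma~\ref{lem:count}, with $S=\{1\}$ and $m=1$, gives $\delta(G\times H)\leqslant 1/k$.

(b) Let $T$ be a left transversal of $H$. Each square $xT\times yT$ meets $H\times H$, and so contains at most $d^2-1$ non-commuting pairs. By Lemma~\ref{lem:count}, the complement of $R$ has upper density at most $1-1/d^2$. Hence $\delta(R)\geqslant 1/d^2$.
\end{proof}

\section{Two rectangles and the proof of Theorem~\ref{thm:main}}\label{3}

The two lemmas in this section make no use of growth. The first provides the square.

\begin{lemma}\label{lem:ten}
Suppose that $a,b\in G$ do not commute, and let $S=\{1,a,b,ab\}$. Then $|S|=4$ and, for all $x,y\in G$, at most ten of the sixteen pairs in $xS\times yS$ commute.
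\end{lemma}

\begin{proof}
Put $K=C(a)\cap C(b)$. When $s$ precedes $t$ in the list $1,a,b,ab$, the quotient $s^{-1}t$ is one of
$$
b,\qquad a,\qquad ab,\qquad a^{-1}b,\qquad b^{-1}ab.
$$
The first of these does not commute with $a$, and the others do not commute with $b$. So the four listed elements lie in distinct left cosets of $K$. It follows that $|S|=4$ and that $yS$ has at most one element in $K$.

Any three of the elements $x,xa,xb,xab$ generate a subgroup containing $a$ and $b$. Indeed, they include one of the pairs $\{x,xb\}$ and $\{xa,xab\}$, which yields $b$. They also include a member of the other pair, so we obtain both $x$ and $xa$, and hence $a$. Consequently, an element outside $K$ commutes with at most two elements of $xS$. Summing over $yS$, we find at most $4+2+2+2=10$ commuting pairs.
\end{proof}

The strip will be made of coset representatives for the \emph{FC-centre}
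$$
F=\{g\in G \ : \ [G:C(g)]<\infty\}.
$$
This is a subgroup of $G$, because $1\in F$ and $C(g^{-1}h)\supseteq C(g)\cap C(h)$.

\begin{lemma}\label{lem:fc}
If $F$ has finite index in $G$, then $G$ is virtually abelian.
\end{lemma}

\begin{proof}
By Schreier's theorem, $F$ is generated by finitely many elements $f_1,\ldots,f_\ell$. Its centre is $F\cap C(f_1)\cap\cdots\cap C(f_\ell)$, a finite intersection of subgroups of finite index in $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with~(ii). If $G$ is abelian, then $\dc_X(G)=1$. If it is not, Lemmas~\ref{lem:ten} and~\ref{lem:count} give $\dc_X(G)\leqslant 10/16=5/8$.

As for~(i), a virtually abelian group has $\dc_X(G)>0$ by Corollary~\ref{cor:subgroups}(b). Suppose then that $G$ is not virtually abelian, and let $k\geqslant 2$. By Lemma~\ref{lem:fc}, there is a set $S$ of $k$ elements from distinct left cosets of $F$. For distinct $s,t\in S$ we have $s^{-1}t\notin F$, so $C(s^{-1}t)$ has infinite index. By Corollary~\ref{cor:subgroups}(a), the finite union
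$$
N=\bigcup_{s,t\in S,\ s\neq t} G\times C(s^{-1}t)
$$
satisfies $\delta(N)=0$.

If $y$ commutes with both $xs$ and $xt$, then it commutes with $(xs)^{-1}xt=s^{-1}t$. Thus a strip $xS\times\{y\}$ with two commuting pairs lies entirely in $N$, and so every such strip has at most one point in $R\setminus N$. Lemma~\ref{lem:count} now gives
$$
\dc_X(G)\leqslant \delta(R\setminus N)+\delta(N)\leqslant \frac1k.
$$
As $k$ was arbitrary, $\dc_X(G)=0$.
\end{proof}

\end{document}
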